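# A short elementary proof of the Markina–Prokhorov–Vasil'ev theorem on coefficient bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markina, Prokhorov and Vasil'ev showed that Kirillov's operators are first integrals of the Löwner–Kufarev Hamiltonian system. They also found the grading, Hausdorff dimension and geodesics of the sub-Riemannian structure defined by the first two operators. We derive the dynamical statements from one application of the product rule. We obtain the dimension directly from the Laurent coefficients of $1/f^2$, a commutator formula and Fubini's theorem. The proof uses no theorem of sub-Riemannian geometry or of univalent function theory.

## 1. The theorem and earlier proofs

Fix $n\ge2$. The coefficient body $\mathcal M_n\subset\mathbb C^n$ is the set of vectors $(c_1,\dots,c_n)$ arising from functions
$$f(z)=z+c_1z^2+c_2z^3+\cdots$$
that are univalent in the unit disc and smooth up to its boundary. Put $c_0=1$. Let $\mu_1,\dots,\mu_n$ be the momenta, written $\bar\psi_k$ or $\bar\xi_k$ in [MPV]. Kirillov's fields and their Hamiltonians are
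$$L_j=\sum_{k=0}^{n-j}(k+1)c_k\frac{\partial}{\partial c_{j+k}},\qquad \ell_j=\sum_{k=0}^{n-j}(k+1)c_k\,\mu_{j+k}.$$
Both vanish for $j>n$. Hamilton's equations and the Poisson bracket are
$$\dot c_k=H_{\mu_k},\qquad \dot\mu_k=-H_{c_k},\qquad \{F,H\}=\sum_k\bigl(F_{c_k}H_{\mu_k}-F_{\mu_k}H_{c_k}\bigr),$$
with Wirtinger derivatives. Paths are absolutely continuous, and differential equations hold almost everywhere.

Let $p(z,t)=1+p_1(t)z+\cdots$ have locally integrable coefficients. For $f=e^tw$, the Löwner–Kufarev equation $\dot w=-wp(w,t)$ becomes
$$\dot f=P_t(f),\qquad P_t(z)=z-zp(e^{-t}z,t).$$
Writing $[z^m]$ for a coefficient, the two Hamiltonians of [MPV] are
$$H_p=\sum_{k=1}^n\mu_k\,[z^{k+1}]P_t(f),\qquad E=|\ell_1|^2+|\ell_2|^2 .$$

Let $\mathcal D=\operatorname{span}_{\mathbb C}(L_1,L_2)$. Write the velocity of a path as $\sum u_kL_k$. The path is *horizontal* if $u_k=0$ for $k\ge3$, and its length is then $\int(|u_1|^2+|u_2|^2)^{1/2}dt$. The Carnot–Carathéodory distance between two points is the infimum of the lengths of horizontal paths joining them.

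The main result of [MPV] is spread over its §2.4 and §4. We state it as one theorem.

**Theorem.**

**(a) First integrals.** The functions $\ell_1,\dots,\ell_n$ are independent first integrals of $H_p$, and
$$\{\ell_j,\ell_k\}=(k-j)\ell_{j+k},\qquad [L_j,L_k]=(j-k)L_{j+k}.$$
In particular, the $\ell_j$ with $j\ge n/2$ are in involution, so the system is partially integrable.

**(b) Grading.** Put $\mathcal D^1=\mathcal D$ and $\mathcal D^{s+1}=\mathcal D^s+[\mathcal D,\mathcal D^s]$. Then $\mathcal D^s=\operatorname{span}(L_1,\dots,L_{2s-1})$ for $s\ge2$. Thus $\mathcal D$ is bracket generating, with layers $(L_1,L_2),(L_3),(L_4,L_5),(L_6,L_7),\dots$

**(c) Geodesics.** A path is horizontal if and only if
$$\dot c_k=kc_{k-1}\dot c_1+(k-1)c_{k-2}(\dot c_2-2c_1\dot c_1),\qquad 3\le k\le n.$$
The regular geodesics, that is, the solutions of Hamilton's equations for $E$, are horizontal. Along them, $\dot\ell_1=\bar\ell_2\ell_3$ and $\dot\ell_2=-\bar\ell_1\ell_3$, and $|u_1|^2+|u_2|^2$ is constant.

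**(d) Geodesics for $n=3$.** The regular geodesics from the origin, as long as they remain in $\mathcal M_3$, are
$$c_1=x,\qquad c_2=x^2+y,\qquad c_3=x^3+\tfrac52xy+\tfrac12\xi\,(|\alpha|^2+|\beta|^2)\,\frac{\rho t-\sin\rho t}{\rho^3}.$$
Here $\alpha,\beta,\xi\in\mathbb C$, $\rho=|\xi|$, and
$$x=\alpha S+\xi\bar\beta C,\qquad y=\beta S-\xi\bar\alpha C,\qquad S=\frac{\sin\rho t}{\rho},\qquad C=\frac{1-\cos\rho t}{\rho^2}.$$
For $\rho=0$ take limits.

**(e) Lagrangian.** Let $\Lambda=|u_1|^2+|u_2|^2+\operatorname{Re}\sum_{k\ge3}\bar\lambda_k(t)u_k$. A solution of the Euler–Lagrange equations for $\Lambda$ is a regular geodesic if and only if it is horizontal.

**(f) Dimension.** The Carnot–Carathéodory distance on $\mathcal M_n$ is finite and has Hausdorff dimension $2Q$ ("complex dimension $Q$"), where
$$Q=n-1+\lfloor n^2/4\rfloor=\begin{cases}(\frac n2+1)^2-\frac94,& n\text{ odd},\\[2pt] (\frac n2+1)^2-2,& n\text{ even}.\end{cases}$$
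The same holds for any continuous inner product on $\mathcal D$.

### Earlier proofs

The only proof of the whole result that I know is that of [MPV], which works in the coordinates $c_k$. It obtains the first integrals from contour integrals and a generating series, and horizontality by successive elimination. The geodesic and Euler–Lagrange equations are handled by two further coordinate computations, the latter for $n=3$ only. Part (f) is deduced from the Chow–Rashevskii theorem and Mitchell's dimension theorem [Mi].

The shortest proof of the conservation law in (a) that I know is due to Markina and Vasil'ev [MV1, Theorem 2]; see also [MV2]. For $p$ smooth on the closed disc, they observe that the product $f'\bar\psi$ is independent of time.

### What is new

1. A single identity, with a two-line proof, gives the first integrals, their Poisson brackets and the geodesic equations. The Euler–Lagrange equations turn out to be the very system to which this identity applies. This replaces the separate coordinate computations.
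2. Part (f) is proved directly, without the theorems of Chow–Rashevskii and Mitchell or the ball–box theorem. The key observation is that the Laurent coefficients of $1/f^2$ have exactly the right orders of magnitude on small balls. A reader content to quote those theorems, as [MPV] does, can stop after §3.
3. The argument also gives the closed formula for $c_3$, which [MPV] omits, and proves (e) for every $n$.

Several ingredients are known. The case $u=0$ of the identity below is the cancellation used in [MPV, MV1]. The case $P=0$ is an instance of the Euler–Arnold equation [Ar]; see [GMV] for sub-Riemannian versions. Loewner evolution is treated as an invariant flow on a group of power series in [BB]. The commutator formula (6) is classical [Je], and iterating commutators is the usual way to construct short horizontal paths [NSW]. Everything we use is proved below.

## 2. One identity

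We compute with power series modulo $z^{n+2}$. Put
$$V=\operatorname{span}(z^2,\dots,z^{n+1}),\qquad G=z+V\cong\mathbb C^n .$$
A point is a series $f\in G$, and a tangent vector is an element of $V$. A momentum is the linear form $\mu$ on $V$ with $\mu(z^{k+1})=\mu_k$. Primes denote $z$-derivatives. These always occur multiplied by an element of $V$, so they are compatible with truncation.

The definitions now read
$$L_j(f)=z^{j+1}f',\qquad \ell_j=\mu(z^{j+1}f'),\qquad H_p=\mu(P_t(f)).$$
Since $f'$ is an invertible series, the $L_j$ form a frame and the $\ell_j$ are independent. A path has velocity $\sum u_kL_k$ exactly when $\dot f=uf'$, where $u=\sum u_kz^{k+1}$.

Given time-dependent $P,u\in V$, Hamilton's equations for $\mu(P(f)+uf')$ are
$$\dot f=P(f)+uf',\qquad \dot\mu(h)=-\mu\bigl(P'(f)h+uh'\bigr)\quad(h\in V).\tag{1}$$

**Lemma.** Every solution of (1) satisfies
$$\dot\ell_j=\sum_k(k-j)\,u_k\,\ell_{j+k}.\tag{2}$$

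*Proof.* For fixed $v\in V$, the product rule gives
$$\frac d{dt}\mu(vf')=\mu\bigl(vP'(f)f'+v(uf')'\bigr)-\mu\bigl(P'(f)vf'+u(vf')'\bigr)=\mu\bigl((vu'-uv')f'\bigr).$$
Take $v=z^{j+1}$. ∎

## 3. Proof of (a)–(e)

**(a)** With $P=P_t$ and $u=0$, system (1) is the flow of $H_p$, and (2) says $\dot\ell_j=0$. With $P=0$ and $u=z^{k+1}$, it is the flow of $\ell_k$, and (2) says $\{\ell_j,\ell_k\}=(k-j)\ell_{j+k}$. The same cancellation gives
$$[L_j,L_k](f)=z^{k+1}(z^{j+1}f')'-z^{j+1}(z^{k+1}f')'=(j-k)L_{j+k}(f).$$
Distinct indices $j,k\ge n/2$ have $j+k>n$, so the corresponding integrals commute.

**(b)** We have $[L_2,L_1]=L_3$, which is the case $s=2$. Bracketing with $L_1$ or $L_2$ raises an index by at most two. For $s\ge2$, these two brackets turn $L_{2s-1}$ into nonzero multiples of $L_{2s}$ and $L_{2s+1}$. The claim follows by induction.

**(c)** Horizontality means $\dot f=(u_1z^2+u_2z^3)f'$. The coefficients of $z^2$ and $z^3$ give $u_1=\dot c_1$ and $u_2=\dot c_2-2c_1\dot c_1$. The remaining coefficients give the stated equations.

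Since the $\ell_j$ are holomorphic, $\partial E=\bar\ell_1\partial\ell_1+\bar\ell_2\partial\ell_2$. Hence Hamilton's equations for $E$ are (1) with
$$P=0,\qquad u=\bar\ell_1z^2+\bar\ell_2z^3.\tag{3}$$
Their solutions are therefore horizontal. By (2), $\dot\ell_1=\bar\ell_2\ell_3$ and $\dot\ell_2=-\bar\ell_1\ell_3$. Thus $\bar\ell_1\dot\ell_1+\bar\ell_2\dot\ell_2=0$, and $E=|u_1|^2+|u_2|^2$ is constant.

**(d)** For $n=3$, (2) shows that $\xi=\bar\ell_3$ is constant. Put $x=c_1$ and $y=c_2-c_1^2$, so that $\dot x=u_1$ and $\dot y=u_2$. By (c),
$$\ddot x=\xi\,\overline{\dot y},\qquad \ddot y=-\xi\,\overline{\dot x}.$$
The stated $x,y$ solve this linear system with initial position $0$ and initial velocity $(\alpha,\beta)$. Finally,
$$\dot c_3=3(x^2+y)\dot x+2x\dot y=\frac d{dt}\Bigl(x^3+\tfrac52xy\Bigr)+\tfrac12(y\dot x-x\dot y),$$
and
$$y\dot x-x\dot y=\xi(|\alpha|^2+|\beta|^2)(S\dot C-C\dot S)=\xi(|\alpha|^2+|\beta|^2)\,C .$$
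Integration gives $c_3$.

**(e)** The Lagrangian depends on $(f,\dot f)$ only through $u=\dot f/f'$. Its Wirtinger derivative in $u$ is the linear form $m$ on $V$ with components
$$(\bar u_1,\ \bar u_2,\ \bar\lambda_3/2,\ \dots,\ \bar\lambda_n/2).$$
Varying $\dot f$ by $h$ changes $u$ by $h/f'$. So the momentum $\mu=\partial\Lambda/\partial\dot f$ is $\mu(h)=m(h/f')$. Equivalently, $\ell_j=m_j$.

Varying $f$ by $h$ changes $u$ by $-uh'/f'$ to first order. The Euler–Lagrange equations are therefore $\dot\mu(h)=-\mu(uh')$ and their conjugates. Together with $\dot f=uf'$, this is (1) with $P=0$. Since $u_1=\bar\ell_1$ and $u_2=\bar\ell_2$, a horizontal solution satisfies (3) and is a regular geodesic. The converse is contained in (c). ∎

By (b), the field $L_k$ lies in layer number $\nu_k$, where
$$\nu_1=\nu_2=1,\qquad \nu_k=\lfloor k/2\rfloor+1\quad(k\ge3),\qquad\text{so that}\quad \sum_{k=1}^n\nu_k=Q.$$
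At this point [MPV] quotes Mitchell's theorem. We give a direct argument instead.

## 4. Proof of (f)

Call a map of $\mathbb C^n$ a *shear* if it has the form $t_k\mapsto t_k+\varphi_k(t_1,\dots,t_{k-1})$ with continuous $\varphi_k$. A shear is a homeomorphism, and it preserves volume by Fubini's theorem.

The set $G$ is a group under composition. A left translation $f\mapsto g\circ f$ is a shear, and by the chain rule it preserves the equation $\dot f=uf'$. Hence both volume and the Carnot–Carathéodory distance $d$ of $G$ are left invariant. In particular $\|f\|=d(z,f)$, which a priori may be infinite, satisfies
$$\|f\circ g\|\le\|f\|+\|g\|,\qquad \|f^{-1}\|=\|f\|.$$
Let $B(r)=\{f:\|f\|\le r\}$. We prove that
$$\operatorname{vol}B(r)\asymp r^{2Q}\qquad(0<r\le1),\tag{4}$$
with constants depending only on $n$.

**Upper bound.** Expand
$$F=-\frac1{2f(z)^2}=\sum_{k=0}^nb_kz^{k-2}+O(z^{n-1}),\qquad b_0=-\tfrac12 .$$
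The map $(c_1,\dots,c_n)\mapsto(b_1,\dots,b_n)$ is a shear fixing the origin. Along a horizontal path, the chain rule gives $\dot F=(u_1z^2+u_2z^3)F'$ modulo $z^{n-1}$. With $b_{-1}=0$, this says
$$\dot b_k=(k-3)u_1b_{k-1}+(k-4)u_2b_{k-2}.\tag{5}$$
The coefficient $b_2$ is the constant term of $F$, so it drops out of the right-hand side:
$$\dot b_1=u_1,\qquad \dot b_2=u_2-u_1b_1,\qquad \dot b_3=-u_2b_1,\qquad \dot b_4=u_1b_3 .$$

Along a path from $z$ of length at most $2r$, integration gives $b_1,b_2=O(r)$, $b_3=O(r^2)$ and $b_4=O(r^3)$. For $k\ge5$ we have $\nu_{k-1}\ge\nu_{k-2}=\nu_k-1$, so (5) gives $b_k=O(r^{\nu_k})$ by induction. In the coordinates $b_k$, the ball $B(r)$ thus lies in a polydisc of volume $O(r^{2Q})$.

**Lower bound.** If $g=z+az^{i+1}+\cdots$ and $h=z+bz^{j+1}+\cdots$, Taylor's formula gives $g\circ h-h\circ g=(i-j)ab\,z^{i+j+1}+\cdots$. Composing on the right with $(h\circ g)^{-1}$, we get
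$$[g,h]:=g\circ h\circ g^{-1}\circ h^{-1}=z+(i-j)ab\,z^{i+j+1}+\cdots.\tag{6}$$

Fix $r$. We construct continuous maps $g_k:\mathbb C\to G$ with $g_k(0)=z$ such that
$$g_k(t)=z+tz^{k+1}+\cdots,\qquad\text{and}\qquad \|g_k(t)\|\le4^kr\ \text{ when }|t|\le r^{\nu_k}.$$
For $k=1,2$, take $g_k(t)=z(1-ktz^k)^{-1/k}$. This is the point reached from $z$ by following $tL_k$ for unit time, so $\|g_k(t)\|\le|t|$.

For $k\ge3$, take $(i,j)=(k-2,2)$, except that $(i,j)=(3,1)$ when $k=4$. Then $i+j=k$, $i\ne j$ and $\nu_i=\nu_k-1$. Set
$$g_k(t)=\Bigl[g_i\Bigl(\frac{t}{(i-j)r}\Bigr),\,g_j(r)\Bigr].$$
By (6), it has the required leading term. For $|t|\le r^{\nu_k}$, its norm is at most $2\cdot4^ir+2\cdot4^jr\le4^kr$.

Composing on the right with $g_k(t)$ leaves $c_1,\dots,c_{k-1}$ unchanged and adds $t$ to $c_k$. Hence
$$(t_1,\dots,t_n)\longmapsto g_1(t_1)\circ\cdots\circ g_n(t_n)$$
is a shear fixing the origin. It maps the polydisc $\{|t_k|\le r^{\nu_k}\}$, of volume $\pi^nr^{2Q}$, into $B(n4^nr)$. This proves (4).

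**The dimension.** The two polydisc inclusions also show that the balls $B(r)$ form a base of Euclidean neighbourhoods of $z$. By left invariance, $d$ induces the Euclidean topology, and (4) holds for balls with any centre.

A set of diameter $\delta\le1$ has outer volume $O(\delta^{2Q})$. So every nonempty open set has positive $2Q$-dimensional Hausdorff measure. Conversely, by (4), a maximal $r$-separated subset of a ball of radius $1/2$ has $O(r^{-2Q})$ points, and the $r$-balls about these points cover that ball. Every nonempty open subset of $G$ therefore has Hausdorff dimension $2Q$.

**Passing to $\mathcal M_n$.** Let $f$ be one of the functions defining $\mathcal M_n$. It is bounded, so every polynomial $g\in G$ close enough to $z$ is univalent on a disc containing the closure of its image. Then $g\circ f$ also defines a point of $\mathcal M_n$. Since right translations are homeomorphisms of $G$, the set $\mathcal M_n$ is open. It is connected, because the path $f(sz)/s$ joins $f$ to $z$.

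Short horizontal paths starting near a given point of an open set stay in that set. So the distance defined by paths inside $\mathcal M_n$ agrees locally with $d$. It therefore has dimension $2Q$, and it is finite by connectedness. Another continuous inner product on $\mathcal D$ changes lengths locally by bounded factors, which affects neither conclusion. ∎

## 5. Relation to the formulas of [MPV]

For $n=3$ we have $u_3=\dot c_3-3c_2\dot c_1-2c_1\dot c_2+4c_1^2\dot c_1$, so $\Lambda$ is exactly the Lagrangian of [MPV, §4.3].

The dual basis of [MPV, §4.4] is given by $\sum\omega_kz^{k+1}=df/f'$. In particular,
$$\omega_3=dc_3-2c_1dc_2+(4c_1^2-3c_2)dc_1,\qquad \omega_3\wedge d\omega_3=dc_1\wedge dc_2\wedge dc_3,$$
which is the contact property stated there.

Four small corrections to the arXiv version of [MPV] are needed when comparing statements.

- With the Poisson bracket defined there and here, the coefficient in $\{\ell_j,\ell_k\}$ is $k-j$. The coefficient $j-k$ belongs to the bracket of vector fields.
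- The statement that $\ell_1,\dots,\ell_{\lfloor(n-1)/2\rfloor}$ generate the other integrals requires $n\ge5$. By the proofs of (a) and (b), $\ell_1$ and $\ell_2$ always generate them.
- In the second line of the explicit formula for $c_2$, the constants $A,B$ should be conjugated.
- The multiplier is $\lambda=2\xi_3$, as the relation $\ell_3=m_3$ in the proof of (e) shows.
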